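# A simplex and a geometric series: a short proof of the Corti–Golyshev theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Corti and Golyshev proved that the top-weight cohomology of the pencil mirror to a weighted projective space is a hypergeometric local system, whose Hodge numbers are counted by Reid's age function. We deduce both statements from one elementary lemma: the complement of the Fermat hypersurface retracts onto the translates of a real simplex, on which periods are Dirichlet integrals. The proof uses no toric Hodge theory, Jacobian ring, $\ell$-adic sheaves or monodromy theory of hypergeometric equations.

## 1. The theorem

Let $n\ge2$, and let $w_0,\dots,w_n$ be positive integers with greatest common divisor $1$. Put
$$d=\sum w_i,\qquad \lambda=d^{-d}\prod w_i^{w_i},\qquad C=\mathbb C^\times\setminus\{\lambda\}.$$
We use multi-index notation, so $y^w=\prod y_i^{w_i}$. Consider the pencil
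$$Y=\Big\{y\in(\mathbb C^\times)^{n+1}:\sum y_i=1\Big\},\qquad f(y)=y^w,\qquad Y_t=f^{-1}(t),$$
and let $\mathbb V=\operatorname{gr}^W_{n-1}R^{n-1}f_!\,\mathbb Q$, restricted to $C$. Define the $(n-1)$-form $\omega_t$ on $Y_t$ by
$$\theta=\mathrm d\log f\wedge\omega_t,\qquad\text{where}\quad \theta=\bigwedge_{i=1}^n\mathrm d\log\frac{y_i}{y_0}=\frac{\mathrm dy_1\cdots \mathrm dy_n}{y_0\cdots y_n}.$$

**The age.** Write $\overline m\in\{0,\dots,d-1\}$ for the residue of $m$ modulo $d$, and set
$$S=\{0<k<d:\ \overline{kw_i}\ne0\text{ for all }i\},\qquad a(k)=\frac1d\sum_i\overline{kw_i}.$$
For $k\in S$ the age $a(k)$ is a positive integer, and
$$d-k\in S,\qquad a(k)+a(d-k)=n+1.\tag{1}$$

**The operator.** Let $D=t\,\partial_t$, and let $A$ be the multiset $\{r/w_i:0\le i\le n,\ 0\le r<w_i\}$. Up to the factor $d^d$, the operator of [CG] is
$$H=\lambda\prod_{\alpha\in A}(D-\alpha)-t\prod_{k=0}^{d-1}(D+k/d).$$
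For $0\le k<d$, the fraction $k/d$ lies in $A$ exactly when $k\notin S$. Delete one copy of each such fraction from $A$, and call the result $A'$. Cancelling the factors of the two summands of $H$ that agree modulo $\mathbb Z$ gives
$$H^{\rm red}=\lambda\prod_{\alpha\in A'}(D-\alpha)-t\prod_{k\in S}(D+k/d).$$
Its solutions form a local system $\mathrm{Sol}$ of rank $|S|$ on $C$.

**Theorem** (Corti–Golyshev [CG, Theorems 1.1 and 1.3]). *$\mathbb V$ is a polarised variation of Hodge structure of weight $n-1$, with the following properties.*

**(a)** *The period map $c\mapsto\int_{Y_t}c\wedge\omega_t$ induces an isomorphism $\mathbb V_{\mathbb C}\cong\mathrm{Sol}$. Every real form of $\mathrm{Sol}$ is isomorphic to $\mathbb V_{\mathbb R}$.*

**(b)** *For all $t\in C$ and $1\le j\le n$,*
$$\operatorname{rk}\mathcal H^{n-j,j-1}(\mathbb V\otimes\mathcal O_C)=h^{n-j,j-1}\big(H_c^{n-1}(Y_t)\big)=\#\{k\in S:a(k)=j\}.$$

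The weights in [CG] are well formed, which implies our hypothesis. The case $n=1$ is discussed in §5.

## 2. Previous proofs, and what is new

**The toric route.** Corti and Golyshev prove (b) using the formulas of Danilov and Khovanskii [DK], Ehrhart series, and inclusion–exclusion over faces. For (a), they use the proof of a theorem of Golyshev [Go] to embed Katz's $\ell$-adic hypergeometric sheaf in the cohomology, and then compare ranks.

Rodriguez Villegas [RV] extended the toric formula for the Hodge numbers to arbitrary gamma vectors. Abdelraouf and Gugiatti [AG, §4] recently gave a more direct proof of the isomorphism in (a), without well-formedness, by exhibiting a non-zero period killed by $H^{\rm red}$. They obtain the equality of ranks from the toric formula [AG, §3].

**The Dwork family.** Katz [Ka] studies a family of projective hypersurfaces that covers the pencil. He finds the Hodge numbers of its eigenspaces at the Fermat fibre, using the description of the cohomology of a hypersurface by rational forms [Gr]. He identifies the eigensheaves through the theory of $\ell$-adic hypergeometric sheaves. De Rham and $\mathcal D$-module versions of this identification appear in [Kl, CD, N].

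**General hypergeometric equations.** Fedorov [F] proved the general formula for hypergeometric Hodge numbers conjectured in [CG], using Hodge theory for middle convolution. Qin and Xu [QX] reproved it for rational parameters using irregular Hodge theory. We do not reprove that more general formula.

**What is new.** The contribution of this paper is the proof. One explicit basis of cycles (Lemma 1) replaces all the specialised inputs above.

| Needed | Earlier input | Here |
|---|---|---|
| Rank of $\mathbb V$ | Toric Hodge numbers, or the Dwork–Griffiths basis | The boundary of a simplex |
| $\mathbb V_{\mathbb C}\cong\mathrm{Sol}$ | Hypergeometric sheaves or $\mathcal D$-modules, reduction of pole order, or irreducibility [BH] | One geometric series gives all the solutions |
| Hodge types | [DK], [Gr], or middle convolution | One inequality and its complex conjugate |

In particular, we quote no computation of Betti or Hodge numbers, even for the Fermat hypersurface.

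The individual devices are classical. The covering family and the specialisation to the Fermat fibre are as in [Ka]. The retraction is a projective version of Pham's [P]; see also [L]. Fermat periods are evaluated by Dirichlet's integral in [De, §7]. Expansion about the Fermat point goes back to Dwork; see [Kl]. Raising the order of a pole by differentiation is as in [Gr]. Turning an inequality into an equality by a symmetry is familiar from proofs of Stickelberger's theorem. To my knowledge, they have not previously been combined to prove this theorem.

## 3. Standard facts

Homology and cohomology have complex coefficients unless stated otherwise. We use four textbook facts.

**(F1)** The cohomology of a smooth projective family is a variation of Hodge structure. Its Hodge numbers are locally constant, and a Gauss–Manin derivative maps $F^p$ into $F^{p-1}$ (transversality). Cup product polarises the primitive middle cohomology. [V, vol. I, Chs. 6, 9, 10]

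**(F2)** Let $X$ be smooth and projective, and let $Z\subset X$ be a closed subvariety. The long exact sequence of the pair respects mixed Hodge structures, and $H^{q-1}(Z)$ has weights at most $q-1$ [PS, Ch. 5]. Hence
$$\operatorname{gr}^W_qH^q_c(X\setminus Z)=\ker\big(H^q(X)\to H^q(Z)\big).$$

**(F3)** For a smooth hypersurface $X\subset\mathbb P^n$ there is an orthogonal decomposition
$$H^{n-1}(X)=H^{n-1}(\mathbb P^n)\oplus P(X),$$
where $P(X)$ is the primitive part. The topological Gysin sequence gives an isomorphism $\operatorname{Res}:H^n(\mathbb P^n\setminus X)\to P(X)$, which is flat in families. On a rational form with a simple pole along $X$, it is the Poincaré residue, a holomorphic $(n-1)$-form on $X$. [V, vol. II, §6.1]

**(F4)** Dirichlet's integral: for $s_0,\dots,s_n>0$, the integral of $y^s\theta$ over the standard simplex is $\prod\Gamma(s_i)/\Gamma(\sum s_i)$.

## 4. The proof

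We take $d$-th roots of the coordinates. On $\mathbb P^n$, put
$$Q=\sum x_i^d,\qquad X_u=\{Q=ux^w\},\qquad U_u=\mathbb P^n\setminus X_u,\qquad \Theta=\bigwedge_{i=1}^n\mathrm d\log\frac{x_i}{x_0}.$$
The group $G=\mu_d^{n+1}/\mu_d$, of order $d^n$, acts by scaling coordinates. Let $g_i\in G$ multiply $x_i$ by $e^{2\pi\sqrt{-1}/d}$. The map
$$\pi:U_0\to\Big\{y\in\mathbb C^{n+1}:\sum y_i=1\Big\},\qquad y_i=x_i^d/Q,$$
is the quotient by $G$. It is unramified over $Y$, and $\pi^*\theta=d^n\Theta$.

The characters of $G$ are $g\mapsto g^b$, where $b\in(\mathbb Z/d)^{n+1}$ has sum zero. Call $b$ *full* if every $b_i\neq0$, that is, if the character is non-trivial on every $g_i$.

### Step 1. The simplex

Let $\Delta=\{[x]:\text{all }x_i\ge0\}\subset U_0$, oriented by $\Theta$, and set
$$\gamma_b=\sum_{g\in G}g^{-b}\,g\Delta.$$

**Lemma 1.** *The chains $\gamma_b$ with $b$ full are cycles, and they form a basis of $H_n(U_0)$. If $e\in\mathbb Z_{>0}^{n+1}$ has sum $jd$, then $x^e\Theta/Q^j$ is regular on $U_0$, and*
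$$\int_{\gamma_b}\frac{x^e\,\Theta}{Q^j}=\begin{cases}\prod_i\Gamma(e_i/d)\big/\Gamma(j)&\text{if }e\equiv b\pmod d,\\[2pt]0&\text{otherwise.}\end{cases}\tag{2}$$

*Proof.* The map $\pi$ takes $\Delta$ homeomorphically onto the standard simplex, whose full preimage is $G\Delta$. We first retract $U_0$ onto $G\Delta$.

For $x\in U_0$, $y=\pi(x)$ and $0\le s\le1$, put
$$x_i(s)=x_i\cdot\Big(1-s+s\,\frac{\max(\operatorname{Re}y_i,0)}{y_i}\Big)^{1/d},$$
with $x_i(s)=0$ if $x_i=0$. The bracket lies in the closed right half of the unit disc. The principal root is continuous and bounded there, so $x(s)$ is continuous in $(x,s)$. It stays in $U_0$, because
$$Q(x(s))/Q(x)=1-s+s\sum_i\max(\operatorname{Re}y_i,0)\ge1.$$
This homotopy starts at the identity, fixes $G\Delta$, and ends in $G\Delta$.

The space $G\Delta$ is an $n$-dimensional cell complex whose cells are the translates of the faces of $\Delta$. So $H_n(U_0)$ is the kernel of $\partial$ on cellular $n$-chains. The interior of $\Delta$ has trivial stabiliser, so these chains have a basis consisting of all the $\gamma_b$. Since the $\gamma_b$ belong to distinct characters, the kernel is spanned by those that it contains.

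The facet $\{x_i=0\}$ has stabiliser $\langle g_i\rangle$. Its translate by $g$ therefore occurs in $\partial\gamma_b$ with coefficient
$$\pm\, g^{-b}\sum_{h\in\langle g_i\rangle}h^{-b}.$$
This vanishes exactly when $b_i\ne0$, which proves the first assertion.

The form $\Theta$ has only simple poles, along the coordinate hyperplanes, so $x^e\Theta/Q^j$ is regular on $U_0$. It transforms under $g$ by the factor $g^e$, and on $\Delta$ it equals $d^{-n}\pi^*(y^{e/d}\theta)$. Orthogonality of characters and (F4) give (2). ∎

Write $P_u=P(X_u)$ whenever $X_u$ is smooth. By Lemma 1 and (F3),
$$P_0=\bigoplus_{b\text{ full}}L_b,\tag{3}$$
where $L_b$ is a line on which $G$ acts by the character $b$. By (2), it is spanned by $\operatorname{Res}(x^e\Theta/Q^j)$ for any positive $e\equiv b$.

### Step 2. The top-weight part

At a singular point of $X_u$ we have $d\cdot x_i^d=w_iux^w$ for all $i$. Then $ux^w\ne0$, since otherwise every $x_i$ would vanish. Raising the $i$-th equation to the power $w_i$ and multiplying gives $\lambda u^d=1$. So $X_u$ is smooth for all $u$ in the connected set
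$$B=\{u\in\mathbb C:\lambda u^d\ne1\}.$$
This set contains the unit disc, because $\lambda<1$.

Let $K\subset G$ be the kernel of the character $g\mapsto g^w$. It preserves every $X_u$. As $\gcd(w_i)=1$, this character has order $d$, and the characters trivial on $K$ are the $d$ distinct multiples $kw$. Hence (3) gives
$$P_0^K=\bigoplus_{k\in S}L_{kw}.\tag{4}$$

**Lemma 2.** *Under the covering $B\setminus\{0\}\to C$, $t=u^{-d}$, the sheaf $\mathbb V$ pulls back to the family $(P_u^K)$, compatibly with rational and Hodge structures.*

*Proof.* The subvariety
$$Z=X_u\cap\{x_0\cdots x_n=0\}=\{Q=x_0\cdots x_n=0\}$$
does not depend on $u$. Put $X_u^\circ=X_u\setminus Z$. By the long exact sequence of the pair in families, the groups $H_c^{n-1}(X_u^\circ)$ form a local system on $B$.

Since $f\circ\pi=(x^w/Q)^d$, the preimage $\pi^{-1}(Y_t)$ is the disjoint union of the $X_u^\circ$ with $u^{-d}=t$. The group $G$ permutes these transitively, with stabiliser $K$. Thus $Y_t=X_u^\circ/K$, as families over $B\setminus\{0\}$, and $H_c^{n-1}(Y_t)=H_c^{n-1}(X_u^\circ)^K$. By (F2), it remains to show that
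$$\ker\big(H^{n-1}(X_u)\to H^{n-1}(Z)\big)=P_u.$$
Both sides are local subsystems over $B$, so we may take $u=0$.

Filter $Z$ by the closed $G$-stable subsets $Z\cap\{x_0\cdots x_i=0\}$. The $i$-th successive difference is fixed pointwise by $g_i$. The long exact sequences for compactly supported cohomology then show that no full character occurs in $H^*(Z)$. By (3), $P_0$ restricts to zero on $Z$.

The complementary summand $H^{n-1}(\mathbb P^n)$ is zero if $n$ is even. If $n$ is odd, it is spanned by the $\frac{n-1}2$-th power of the hyperplane class. This power is non-zero on $Z$, because $Z$ is projective of dimension $n-2\ge\frac{n-1}2$. ∎

By (F1) and (4), $\mathbb V$ is a polarised variation of Hodge structure of rank $|S|$, and its Hodge numbers are those of $P_0^K$.

### Step 3. The Hodge numbers: proof of (b)

The group $G$ preserves the Hodge decomposition of $P_0$. Each eigenline $L_{kw}$, $k\in S$, therefore has a pure type $(p_k,\,n-1-p_k)$. We claim that
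$$p_k\ge n-a(k).\tag{5}$$

Put $e_i=\overline{kw_i}$ and $j=a(k)$. Then $x^e$ has degree $jd$ and is divisible by $x_0\cdots x_n$. Since $d\ge n+1$, we can factor it as
$$x^e=M_0M_1\cdots M_{j-1},$$
where the $M_r$ are monomials of degree $d$ and $x_0\cdots x_n$ divides $M_0$. For small $s\in\mathbb C^{j-1}$, the residue
$$\tau(s)=\operatorname{Res}\frac{M_0\,\Theta}{Q-s_1M_1-\dots-s_{j-1}M_{j-1}}$$
is a holomorphic $(n-1)$-form on a smooth hypersurface. So $\tau$ is a holomorphic section of $F^{n-1}$. Differentiating under the integral sign, over fixed cycles in the complement, gives
$$\nabla_{s_1}\cdots\nabla_{s_{j-1}}\tau\,\big|_{s=0}=(j-1)!\,\operatorname{Res}\frac{x^e\,\Theta}{Q^j}.$$
The left side lies in $F^{n-j}$ by transversality, and the right side spans $L_{kw}$. This proves (5).

Complex conjugation exchanges $L_{kw}$ and $L_{(d-k)w}$. Together with (1), this gives
$$p_k+p_{d-k}=n-1=\big(n-a(k)\big)+\big(n-a(d-k)\big).$$
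Hence equality holds in (5), and $L_{kw}$ has type $(n-a(k),\,a(k)-1)$. Now (b) follows from (4) and Lemma 2. ∎

### Step 4. The differential equation: proof of (a)

Put $v=Q/x^w$, and consider the $K$-invariant regular form on $U_u$
$$\eta_u=\frac{ux^w\,\Theta}{Q-ux^w}=\frac{u\,\Theta}{v-u}.$$
Its residue $\sigma(u)\in P_u^K$ depends holomorphically on $u\in B$. For $u\neq0$, it is the form $\Theta/\mathrm d\log v$ on $X_u^\circ$.

Since $f\circ\pi=v^{-d}$ and $\pi^*\theta=d^n\Theta$, the form $\pi^*\omega_t$ is a non-zero constant multiple of $\sigma(u)$. Up to a constant, the period $\int_{Y_t}c\wedge\omega_t$ is therefore the cup product of $\sigma(u)$ with the image of $c$ in $P_u^K$. So the period map factors through a morphism of sheaves
$$\mathrm{per}:\mathbb V_{\mathbb C}\to\mathcal O_C.$$
Cup product is flat and non-degenerate on $P_u^K$. The image of $\mathrm{per}$ thus consists locally of all the functions $\ell(\sigma(u))$, where $\ell$ is a flat linear form on $P_u^K$.

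On $G\Delta$ we have $|x^w/Q|=y^{w/d}\le1$. For $|u|<1$, the fixed cycles $\gamma_{kw}$, $k\in S$, therefore lie in $U_u$ and define flat linear forms on $P_u^K$. These forms are a basis of the dual space at $u=0$, by Lemma 1 and (4), and hence throughout the disc.

Integrating the geometric series $\eta_u=\sum_{m\ge1}u^m\,x^{mw}\Theta/Q^m$ term by term, using (2), we obtain
$$\varphi_k:=\int_{\gamma_{kw}}\eta_u=\sum_{\substack{m\ge1\\ m\equiv k\ (\mathrm{mod}\ d)}}c_m\,u^m,\qquad c_m=\frac{\prod_i\Gamma(mw_i/d)}{\Gamma(m)}>0.$$
These $|S|$ series are linearly independent, since their exponents lie in different classes modulo $d$.

We check that they solve the equation. From $\Gamma(z+1)=z\Gamma(z)$,
$$\frac{c_{m+d}}{c_m}=\lambda\,\frac{\prod_{\alpha\in A}(m/d+\alpha)}{\prod_{l=0}^{d-1}(m/d+l/d)}=\lambda\,\frac{\prod_{\alpha\in A'}(m/d+\alpha)}{\prod_{l\in S}(m/d+l/d)}.\tag{6}$$
We have $Du^m=-(m/d)u^m$, $\;tu^{m+d}=u^m$ and $S=d-S$. So for $m\equiv k$, the coefficient of $u^m$ in $(-1)^{|S|}H^{\rm red}\varphi_k$ is
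$$\lambda\,c_m\prod_{\alpha\in A'}(m/d+\alpha)-c_{m+d}\prod_{l\in S}(m/d+l/d),$$
where $c_m=0$ for $m<0$. For $m>0$ this vanishes by (6). For $m=k-d$ it vanishes because of the factor with $l=d-k$. No other terms occur, so $H^{\rm red}\varphi_k=0$.

Both $\mathbb V_{\mathbb C}$ and $\mathrm{Sol}$ have rank $|S|$, so $\mathrm{per}$ is an isomorphism onto $\mathrm{Sol}$ over $|t|>1$. Analytic continuation preserves linear independence and the equation $H^{\rm red}\varphi=0$. Hence $\mathrm{per}$ is an isomorphism onto $\mathrm{Sol}$ over all of $C$.

Finally, two real representations with isomorphic complexifications are isomorphic. Indeed, let $T_1+\sqrt{-1}\,T_2$ be an invertible intertwiner, with $T_1,T_2$ real. The polynomial $\det(T_1+rT_2)$ is non-zero, so $T_1+rT_2$ is an invertible real intertwiner for some $r\in\mathbb R$. This proves the last assertion of (a), and completes the proof of the theorem. ∎

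## 5. Two remarks on the statement

**The integral structure.** As in [CG], the image of $R^{n-1}f_!\,\mathbb Z$ in $\mathbb V$ gives $\mathrm{Sol}$ an integral structure. This sheaf is locally constant on $C$. The first paragraph of the proof of Lemma 2 works over $\mathbb Z$ in every degree, and the Cartan–Leray spectral sequence passes local constancy to the free quotient by $K$.

**The case $n=1$.** The assumption $n\ge2$ is tacit in [CG]. For $w=(1,1)$, the fibre $Y_t$ consists of two points while $|S|=1$, so $H^0_c(Y_t)$ must be replaced by its primitive part. With that correction our proof applies. Lemma 2 becomes immediate because $Z$ is empty, and the other steps are unchanged.

## References

- **[AG]** A. Abdelraouf, G. Gugiatti, *Geometric realisation of hypergeometric local systems*, arXiv:2602.14204 (2026).
- **[BH]** F. Beukers, G. Heckman, *Monodromy for the hypergeometric function ${}_nF_{n-1}$*, Invent. Math. 95 (1989).
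- **[CD]** A. Castaño Domínguez, *Dwork families and $\mathcal D$-modules*, arXiv:1512.08390.
- **[CG]** A. Corti, V. Golyshev, *Hypergeometric equations and weighted projective spaces*, Sci. China Math. 54 (2011); arXiv:math/0607016.
- **[De]** P. Deligne, *Hodge cycles on abelian varieties* (notes by J. S. Milne), in Lecture Notes in Math. 900, Springer, 1982.
- **[DK]** V. Danilov, A. Khovanskii, *Newton polyhedra and an algorithm for computing Hodge–Deligne numbers*, Math. USSR-Izv. 29 (1987).
- **[F]** R. Fedorov, *Variations of Hodge structures for hypergeometric differential operators and parabolic Higgs bundles*, IMRN (2018); arXiv:1505.01704.
- **[Go]** V. Golyshev, *Riemann–Roch variations*, Izv. Math. 65 (2001).
- **[Gr]** P. Griffiths, *On the periods of certain rational integrals I, II*, Ann. of Math. 90 (1969).
- **[Ka]** N. Katz, *Another look at the Dwork family*, in *Algebra, Arithmetic, and Geometry*, vol. II, Progr. Math. 270, Birkhäuser, 2009.
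- **[Kl]** R. Kloosterman, *The zeta function of monomial deformations of Fermat hypersurfaces*, Algebra Number Theory 1 (2007).
- **[L]** E. Looijenga, *Fermat varieties and the periods of some hypersurfaces*, arXiv:1005.1733.
- **[N]** R. Negishi, *Picard–Fuchs equations of the generalized Dwork family*, arXiv:2208.01531.
- **[P]** F. Pham, *Formules de Picard–Lefschetz généralisées et ramification des intégrales*, Bull. Soc. Math. France 93 (1965).
- **[PS]** C. Peters, J. Steenbrink, *Mixed Hodge Structures*, Springer, 2008.
- **[QX]** Y. Qin, D. Xu, *Irregular Hodge filtration of hypergeometric differential equations*, arXiv:2308.05138.
- **[RV]** F. Rodriguez Villegas, *Mixed Hodge numbers and factorial ratios*, arXiv:1907.02722.
- **[V]** C. Voisin, *Hodge Theory and Complex Algebraic Geometry I, II*, Cambridge University Press, 2002–2003.
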